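\documentclass[11pt,reqno]{amsart}
\usepackage[centering,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}

\title{Positional numeration systems and context-freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier and Kreczman characterized the positional numeration systems whose greedy representations form a regular language. We characterize, with no hypothesis on the system, those whose greedy representations form a context-free language. The criterion bounds the slopes of a single sequence from both sides. The language is regular exactly when every slope attains one of its bounds, which unifies the four criteria of Charlier and Kreczman. It follows that a system with a context-free language satisfies a linear recurrence, and that context-free non-regular numeration languages exist, but only without a dominant root. We also discuss the effectiveness of the criterion, which is decidable for all recurrences of order at most $5$, and we show that it does not extend to multiple context-free languages.
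\end{abstract}

\keywords{Numeration systems, Context-free languages, Regular languages, Alternate bases, Linear recurrence sequences}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An increasing sequence of integers $U$ starting with $1$ gives every natural number a greedy representation. Before a machine can compute with these representations, it must be able to recognize them. It is therefore natural to ask where the language $L_U$ that they form lies in the Chomsky hierarchy, and how this can be read from $U$.

The first level is now understood. Shallit \cite{Sha} showed that $U$ satisfies a linear recurrence when $L_U$ is regular; see also \cite{Lor}. Hollander \cite{Hol} studied the case where $U_{n+1}/U_n$ has a limit, called the dominant root, by means of the R\'enyi expansion of $1$ in that base. Charlier and Kreczman \cite{CK} removed this hypothesis by using the alternate bases of \cite{CC}. They proved that a system with a regular language has an associated Parry alternate base, attached a graph to this base, and gave a regularity criterion for each of the four kinds of vertices of the graph.

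For the second level, the closest result that we know of is Johnson's theorem that the language of a $\beta$-shift is context-free only when it is regular \cite{Joh}. One might expect the same of all numeration languages. This turns out to be false, already for a linear system beginning with $1,3,6,17,25,73$.

Our main result, Theorem~\ref{thm:main}, characterizes the positional numeration systems with a context-free language. We assume neither a recurrence relation nor the existence of any limit. The result says that $U$ must have an associated Parry alternate base, and that the difference between $U_n$ and the value of the first $n$ digits of the quasi-greedy expansion of $1$ must be affine on arithmetic progressions. Each slope must lie between $0$ and the slope at the successor of $n$. These conditions are also sufficient, and the language is regular exactly when each slope is at an end of its range. We thus get one statement that contains the four criteria of \cite{CK}, with a proof that does not use them. We also find that Shallit's theorem holds for context-free languages, and that Johnson's phenomenon holds for all systems with a dominant root.

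Two further questions arise. The first is effectiveness. The results of \cite{CK} give a semi-decision procedure, because no general test for the Parry property is known. We obtain a decision procedure, for both regularity and context-freeness, under an inequality on a Mahler measure that allows conjugates on the unit circle. We also obtain one for all recurrences of order at most $5$. We do not settle decidability in general: order $6$ already contains the problem of recognizing the Parry numbers among the Salem numbers of degree $6$. The second question is whether larger language classes give anything new. We show that a multiple context-free numeration language is context-free if the system has a Parry base, but that there is a multiple context-free numeration language whose system is not even linear.

The paper is organized as follows. Sections~\ref{sec:pos} and~\ref{sec:alt} fix the notation. Section~\ref{sec:crit} states the criterion, compares it with that of \cite{CK} and explains the strategy. The proof occupies Sections~\ref{sec:top}, \ref{sec:suff} and~\ref{sec:nec}. Section~\ref{sec:dec} deals with effectiveness, and Section~\ref{sec:mcf} with multiple context-free languages.

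\section{Positional numeration systems}\label{sec:pos}

Throughout, $U=(U_n)_{n\ge0}$ is a \emph{positional numeration system}: an increasing sequence of integers with $U_0=1$ and $\sup_n U_{n+1}/U_n<\infty$. It is \emph{linear} if it satisfies a linear recurrence with a monic integer characteristic polynomial. Its \emph{eigenvalues} are then the roots of its minimal polynomial.

Words are written over $A=\{0,\ldots,\lceil\sup_n U_{n+1}/U_n\rceil\}$, and $\val(z_{n-1}\cdots z_0)=\sum_i z_iU_i$. The \emph{numeration language} $L=L_U$ consists of the greedy representations with leading zeros allowed, that is, of the words all of whose suffixes $s$ satisfy $\val(s)<U_{|s|}$. Words of equal length, and infinite words, are compared lexicographically. We write $\ba[j]$ for the prefix of length $j$ of $\ba$, and $S$ for the shift. The greatest word of $L\cap A^n$ is denoted by $m_n$.

\begin{lemma}\label{lem:basic}\
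\begin{enumerate}[label=(\alph*)]
\item The map $\val$ is an increasing bijection from $L\cap A^n$ onto $\{0,\ldots,U_n-1\}$. Every word of $A^n$ greater than $m_n$ has value at least $U_n$.
\item A word is in $L$ if and only if each of its suffixes $s$ satisfies $s\le m_{|s|}$.
\item If $gs\in L$, $t\in L$, $|t|=|s|$ and $t\le s$, then $gt\in L$.
\item If $gbs\in L$, $t\in L$, $|t|=|s|$ and $a<b$ are letters, then $gat\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) are classical; see \cite[Section 4]{CK}. In (c) and (d), every suffix of the new word that is longer than $t$ is at most the corresponding suffix of the old word, so (b) applies.
\end{proof}

To build examples we use \cite[Lemma 7]{CK}. Suppose that $(u_n)_{n\ge0}$ are words over a finite set of digits, that $|u_n|=n$, that no $u_n$ starts with $0$, and that every suffix $s$ of every $u_n$ satisfies $s\le u_{|s|}$. Then $U_n=1+\val(u_n)$ defines a positional numeration system with $m_n=u_n$.

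\section{Alternate bases}\label{sec:alt}

We say that $U$ has an \emph{associated alternate base} if, for some $p\ge1$, the limits
\[
 \beta_n=\lim_{k\to\infty}\frac{U_{n+kp}}{U_{n+kp-1}}\qquad(n\in\Z)
\]
exist. We take $p$ minimal and put $\delta=\beta_1\cdots\beta_p\ge1$. The case $p=1$ is that of a dominant root. We index by lengths of words, so our index $n$ corresponds to the index $-n\bmod p$ of \cite{CK}. The next lemma is essentially the argument of \cite[Proposition 10]{CK}.

\begin{lemma}\label{lem:base}
Let $U$ be linear and let $\rho$ be the largest modulus of an eigenvalue. Suppose that there is $q\ge1$ such that $\xi^q=\rho^q$ for all eigenvalues $\xi$ of modulus $\rho$. Then $U$ has a computable associated alternate base, with $\delta=\rho^p$ and $\beta_n\in\Q(\delta)$. The hypothesis holds whenever $\sum U_nX^n$ is $\N$-rational.
\end{lemma}

\begin{proof}
We have $U_{kq+i}=Q_i(k)\rho^{kq}+O(\theta^k)$ with $\theta<\rho^q$ and polynomials $Q_i$ that are not all zero. By Galois invariance, their coefficients lie in $\Q(\rho^q)$. They all have the same degree because $U$ is increasing with bounded quotients. The $\beta_n$ are the quotients of their leading coefficients, and $p$ divides $q$. The last assertion is Berstel's theorem \cite[Theorem II.10.1]{SS}.
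\end{proof}

The \emph{greedy algorithm from index $n$}, on input $r_0\in[0,1]$, computes the digits $a_j=\lfloor\beta_{n-j+1}r_{j-1}\rfloor$ and the remainders $r_j=\beta_{n-j+1}r_{j-1}-a_j\in[0,1)$ for $j\ge1$. The \emph{quasi-greedy algorithm}, on input $r_0\in(0,1]$, uses $a_j=\lceil\beta_{n-j+1}r_{j-1}\rceil-1$ instead, and its remainders lie in $(0,1]$. In both cases,
\begin{equation}\label{eq:limit}
 \lim_{\substack{k\to\infty\\ k\equiv n\ (p)}}\frac{\val(a_1\cdots a_j0^{k-j})}{U_k}
 =r_0-\frac{r_j}{\beta_n\cdots\beta_{n-j+1}}.
\end{equation}
Let $\bd_n$ and $\bd_n^*$ be the two outputs on input $1$. The algorithms agree until a greedy remainder vanishes. If this first happens at step $\ell$, we call $\sigma(n)=n-\ell$ the \emph{successor} of $n$. Then
\[
 \bd_n=d_n0^\omega\qquad\text{and}\qquad \bd_n^*=d_n'\bd^*_{\sigma(n)},
\]
where $|d_n|=\ell$ and $d'_n$ is $d_n$ with its last letter decreased by $1$. Otherwise $\sigma(n)$ is undefined and $\bd_n=\bd_n^*$. The graph of \cite{CK} is that of $\sigma$ modulo $p$. The quasi-greedy output is a non-decreasing function of the input, so
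\begin{equation}\label{eq:parry}
 S^j\bd_n^*\le\bd^*_{n-j}\qquad\text{for all } j\ge0.
\end{equation}
If $\delta=1$, then $\bd_n=10^\omega$ and $\bd_n^*=0^\omega$. If $\delta>1$, no $\bd_n^*$ ends in $0^\omega$, since the remainders stay in $(0,1]$. The base is \emph{Parry} if all $\bd_n$ are ultimately periodic, in which case so are all $\bd_n^*$.

For $n\ge0$, we set
\[
 \Delta_n=U_n-\val(\bd_n[n])\qquad\text{and}\qquad\Delta_n^*=U_n-\val(\bd^*_n[n]).
\]

\begin{lemma}\label{lem:tail}
If the base is Parry, there are $\eta>0$ and $K_0$ such that, whenever $n>k\ge K_0$, the suffix of length $k$ of $\bd_n[n]$ has value at most $(1-\eta)U_k$. If moreover $gbs\in L\cap A^n$, where $|s|=k$ and $ga$ is a prefix of $\bd_n$ for a letter $a<b$, then $\Delta_n>\eta U_k$.
\end{lemma}

\begin{proof}
If $\delta=1$, the suffix is $0^k$. Otherwise $U_{k-i}/U_k=O(\theta^i)$ uniformly for $0\le i\le k$, with some $\theta<1$. Fix $n$ and $j\ge1$, and let $r_j<1$ be the $j$-th remainder in the computation of $\bd_n$. By \eqref{eq:limit} and dominated convergence, $\val((S^j\bd_n)[k])/U_k$ tends to $r_j$ along $k\equiv n-j\pmod p$. There are finitely many pairs $(S^j\bd_n,(n-j)\bmod p)$, which gives the first claim. The second follows from $U_n>\val(gbs)\ge\val(\bd_n[n])+\eta U_k$.
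\end{proof}

Write $n\succ k$ if $k\ge0$ and $k=\sigma^j(n)$ for some $j\ge1$, and $n\succeq k$ if $n\succ k$ or $n=k$. For $n\succ k$, let $w_{n,k}$ be the word $\bd_n^*[n-k]$ with its last letter increased by $1$. Since $\bd_n^*=\bd_n^*[n-k]\,\bd_k^*$, we have
\begin{equation}\label{eq:w}
 \val(w_{n,k}0^k)=U_n-\Delta_n^*+\Delta_k^*.
\end{equation}
In particular $\Delta_n=\Delta_n^*-\Delta^*_{\sigma(n)}$ if $\sigma(n)\ge0$, while $\Delta_n=\Delta_n^*$ if $\sigma(n)$ is undefined.

\section{The criterion and our strategy}\label{sec:crit}

A sequence is \emph{quasi-affine} if it equals $\alpha_nn+\gamma_n$ for all large $n$, where $(\alpha_n)_{n\in\Z}$ and $(\gamma_n)_{n\in\Z}$ are periodic. The $\alpha_n$ are its \emph{slopes}. We set $\alpha_{\sigma(n)}=0$ when $\sigma(n)$ is undefined.

\begin{theorem}\label{thm:main}
Let $U$ be any positional numeration system. The language $L_U$ is context-free if and only if the following conditions hold.
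\begin{enumerate}[label=(\roman*)]
\item The system $U$ has an associated alternate base, and this base is Parry.
\item The sequence $\Delta^*$ is quasi-affine.
\item Its slopes satisfy $0\le\alpha_n\le\alpha_{\sigma(n)}$ for all $n$.
\end{enumerate}
In this case $U$ is linear, and $L_U$ is regular if and only if $\alpha_n\in\{0,\alpha_{\sigma(n)}\}$ for all $n$.
\end{theorem}

Under (ii), the sequence $\Delta$ is quasi-affine with slopes $\alpha_n-\alpha_{\sigma(n)}$. Condition (iii) is then equivalent to
\begin{equation}\label{eq:B}
 \inf_n\Delta_n^*>-\infty\qquad\text{and}\qquad\sup_n\Delta_n<\infty.
\end{equation}

\begin{corollary}\label{cor:dom}
If $L_U$ is context-free and not regular, then the graph of $\sigma$ modulo $p$ has a vertex that leads to a cycle without lying on it. In particular, if $U$ has a dominant root and $L_U$ is context-free, then $L_U$ is regular.
\end{corollary}

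\begin{proof}
If some $\sigma^j(n)$ is undefined, (iii) gives $\alpha_n=0$. If $n\bmod p$ lies on a cycle, then $\sigma^j(n)\equiv n$ modulo the period of $\alpha$ for some $j\ge1$, and (iii) gives $\alpha_n=\alpha_{\sigma(n)}$.
\end{proof}

Thus the conditions of \cite[Sections 9--11]{CK}, on the first three kinds of vertices, are already forced by context-freeness. For the fourth kind, the constants $\Gamma_{i,e,0}$ of \cite[Section 12]{CK} are positive multiples of the differences $\alpha_n-\alpha_{\sigma(n)}$. Regularity allows them at most two values, and context-freeness allows the whole interval between these values.

\begin{example}\label{ex:cf}
Let $U=(1,3,6,17,25,73,100,\ldots)$ be given by $U_0=1$ and
\[
 U_{2k+1}=3U_{2k}-k,\qquad U_{2k+2}=U_{2k+1}+U_{2k}+2.
\]
Then $U_{2k}=(14\cdot4^k+3k-5)/9$, so $\beta_0=4/3$ and $\beta_1=3$, a base also used in \cite[Section 12]{CK}. We have $\bd_0=110^\omega$, $\bd_1=30^\omega$, $\sigma(2k)=2k-2$ and $\sigma(2k+1)=2k$. Hence $\Delta^*_{2k}=2k+1$ and $\Delta^*_{2k+1}=k+1$, so $\alpha_0=1$ and $\alpha_1=1/2$. The language $L_U$ is context-free and not regular. For instance, it contains $2(10)^i110^{2j}$ if and only if $j\le i$.
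\end{example}

\begin{remark}
The proofs in \cite{Hol,CK} start from the fact that $L_U$ is regular if and only if $\{m_n:n\ge0\}$ is. This has no context-free analogue. The system whose maximal words are $\varepsilon$, $2$, $20^i10^i$ and $20^{i+1}10^i$ for $i\ge0$ has the dominant root $2$. These words form a context-free non-regular language, and $L_U$ is not context-free by Corollary~\ref{cor:dom}.
\end{remark}

We therefore keep more than one word of each length, namely all the words above a suitable ultimately periodic pattern (Section~\ref{sec:top}). Under the conditions of the theorem, these words depend on two integer parameters, which a stack can compare (Section~\ref{sec:suff}). For the converse, we show that any other comparison of lengths could be repeated arbitrarily often within one word. This would produce exponential growth and contradict Parikh's theorem (Section~\ref{sec:nec}).

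\section{First step: Restriction to the top of the language}\label{sec:top}

We recall that the semilinear subsets of $\N^d$ are the sets definable in Presburger arithmetic \cite{GS}. Each of them is a finite disjoint union of linear sets with linearly independent periods \cite{ES}. Hence, if $E\subseteq\{(n,k)\in\N^2:k\le n\}$ is semilinear, the series $\sum_{(n,k)\in E}X^n$ is a finite sum of terms $X^c/\prod_i(1-X^{a_i})$ with at most two factors in each denominator. This series is $\N$-rational and has quasi-affine coefficients. In particular, a definable function $c$ with $0\le c(n)\le n$ is quasi-affine.

Call a language \emph{fully semilinear} if all its images under rational transductions have a semilinear Parikh image. Context-free languages are fully semilinear by Parikh's theorem \cite{Par}.

By a \emph{periodic family} we mean a sequence $(\ba_n)_{n\in\Z}$ of ultimately periodic words over $A$ with $\ba_{n+N}=\ba_n$ for some $N\ge1$. A word $\ba_n[j]\,b$ is an \emph{$n$-descent} if the letter $b$ is less than the $(j+1)$-th letter of $\ba_n$, and an \emph{$n$-ascent} if it is greater. The $n$-descents and the $n$-ascents form regular languages that depend only on $n\bmod N$.

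\begin{definition}
A periodic family and an integer $K$ form a \emph{frame} if $R_n=\ba_n[n-K]\,0^K$ belongs to $L$ for all $n\ge K$. The \emph{top} of $L$ is then
\[
 T=\{z\in L:|z|\ge K,\ z\ge R_{|z|}\}.
\]
A word of $T\cap A^n$ is either $\ba_n[n-K]\,t$ with $t\in A^K$, or $fs$ where $f$ is an $n$-ascent and $|s|\ge K$. The frame is \emph{tight} if $s\in0^*A^K$ for all words of the second kind.
\end{definition}

\begin{remark}\label{rem:frame}
If $S^j\ba_n\le\ba_{n-j}$ for all $n$ and $j$, we have a frame as soon as $R_n\le m_n$ for all $n\ge K$. Indeed, the suffix of length $k\ge K$ of $R_n$ is at most $R_k$, and Lemma~\ref{lem:basic}(b) applies.
\end{remark}

The factorization in the next proof is modeled on the classical coding of $\beta$-shifts \cite{BM}. The same idea underlies the automaton of \cite[Section 4]{CK}.

\begin{proposition}\label{prop:top}
Suppose that a frame is given.
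\begin{enumerate}[label=(\alph*)]
\item The language $L$ is regular (resp.\ context-free) if and only if $T$ is.
\item If the frame is tight and $L$ is fully semilinear, then the sequence $U_n-\val(R_n)$ is quasi-affine and $\sum U_nX^n$ is $\N$-rational.
\end{enumerate}
\end{proposition}

\begin{proof}
The top is the intersection of $L$ with a regular language, which gives one direction of (a). For a residue $\nu$ modulo $N$, let $T_\nu$ be the set of words of $T$ whose length is congruent to $\nu$. Let $F_\nu$ be the set of products $f_1\cdots f_e$, with $e\ge0$, in which each $f_i$ is a $(\nu+|f_i\cdots f_e|)$-descent. This language is regular, as an automaton can guess and update the remaining length modulo $N$.

A word $z$ of length $n\ge K$ is less than $R_n$ if and only if $z=ft$ for an $n$-descent $f$ with $|t|\ge K$. This factorization is unique, and by Lemma~\ref{lem:basic}(d) applied to $R_n$, we have $z\in L$ if and only if $t\in L$. Iterating, we get
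\begin{equation}\label{eq:fact}
 \{z\in L:|z|\ge K\}=\bigcup_{\nu}F_\nu T_\nu,
\end{equation}
where the union is disjoint and the products are unambiguous. This proves (a).

For (b), fix $\nu$, a letter $b$ and $t\in A^K$. Consider the pairs $(n,k)$ with $n\equiv\nu$ and $K\le k<n$ such that $f=\ba_n[n-k-1]\,b$ is an $n$-ascent and $f0^{k-K}t\in L$. They form the Parikh image of a rational transduction of $L$, hence a semilinear set. The same holds for the integers $n\equiv\nu$ with $\ba_n[n-K]\,t\in L$. As $b$ and $t$ vary, these sets list each word of $T_\nu$ once. So $T_\nu$ has an $\N$-rational generating series with quasi-affine coefficients. By Lemma~\ref{lem:basic}(a), we have $\#(T\cap A^n)=U_n-\val(R_n)$ and $\#(L\cap A^n)=U_n$. We conclude with \eqref{eq:fact}.
\end{proof}

\section{Second step: The conditions are sufficient}\label{sec:suff}

In this section we assume that $U$ has an associated Parry base and satisfies \eqref{eq:B}. We use the family $(\bd_n^*)$. Given $K$, let $y_n$ be the suffix of length $K$ of $\bd_n^*[n]$. The sequence $(y_n)_{n\ge K}$ is ultimately periodic, and
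\begin{equation}\label{eq:y}
 U_n-\val(\bd_n^*[n-K]\,0^K)=\Delta_n^*+\val(y_n).
\end{equation}

\begin{lemma}\label{lem:shape}
For all large $K$, the family $(\bd^*_n)$ and $K$ form a tight frame, and every word of $T\cap A^n$ has one of the forms
\[
 \mathrm{(I)}\quad \bd_n^*[n-K]\,t,\qquad\qquad
 \mathrm{(II)}\quad w_{n,k}\,0^{k-K}t\quad\text{with } n\succ k\ge K,
\]
where $t\in A^K$.
\end{lemma}

\begin{proof}
If $\delta=1$, then $R_n=0^n\in L$. Otherwise some word $0^Z$ is a factor of no $\bd_n^*$, so $\val(y_n)\ge U_{K-Z}$. For large $K$, the quantity \eqref{eq:y} is then positive for all $n\ge K$, whence $R_n\le m_n$. By \eqref{eq:parry} and Remark~\ref{rem:frame}, we have a frame.

Take $K\ge K_0$ so large that $\sup_n\Delta_n\le\eta U_K$, where $\eta\le1$ is given by Lemma~\ref{lem:tail}. Let $gbs\in T\cap A^n$, where $gb$ is an $n$-ascent and $k=|s|\ge K$. Let $h$ be the least integer with $n\succeq h$ and $h>k$, and let $g'bs\in L$ be the suffix of length $h$. Then $g'b$ is an $h$-ascent. The words $\bd_h[h-k]$ and $\bd_h^*[h-k]$ are equal, except when $\sigma(h)=k$, in which case the last letter of the former is greater by $1$. Hence $\bd_h[h-k]=g'a$ with $a\le b$. If $a<b$, Lemma~\ref{lem:tail} gives $\Delta_h>\eta U_K$, which is excluded. So $a=b$, which forces $\sigma(h)=k$ and $gb=w_{n,k}$. Finally, $\val(d_hs)<U_h$ gives $\val(s)<\Delta_h\le U_K$, so $s\in0^*A^K$.
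\end{proof}

We fix such a $K\ge K_0$ and determine which of these words are greedy.

\begin{lemma}\label{lem:member}
There is $K'$ such that a word $z$ of the form $\mathrm{(I)}$ or $\mathrm{(II)}$ belongs to $L$ if and only if its suffix of length $\min(n,K')$ belongs to $L$ and, respectively,
\begin{align}
 \val(t)-\val(y_n)&<\Delta_h^*\qquad\text{for all $h\ge K$ with } n\succeq h,\label{eq:I}\\
 \val(t)+\Delta_k^*&<\Delta_h^*\qquad\text{for all $h$ with } n\succeq h\succ k.\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
Let $z_i$ be the suffix of length $i$ of $z$, and let $H$ be the set of indices $h$ in the relevant condition. By the definition of $\Delta^*$ and by \eqref{eq:w}, the condition says that $\val(z_h)<U_h$ for $h\in H$. It is therefore necessary.

Conversely, choose $K'\ge K$ such that $\eta U_{K'}>\val(t)$ for all $t\in A^K$. We prove $\val(z_i)<U_i$ by induction on $i$. We may assume that $i>K'$ and $i\notin H$. Since $n\in H$, there is a least $h\in H$ greater than $i$. Let $v$ be the value of the suffix of length $i$ of $\bd_h[h]$, so that $v\le(1-\eta)U_i$. If $\sigma(h)\in H$, then $\sigma(h)<i$ and $z_h=d_h'z_{\sigma(h)}$. Since $\val(z_{\sigma(h)})<U_{\sigma(h)}$, we get $\val(z_i)<v$. Otherwise $z_h$ and $\bd_h[h]$ differ at most in their last $K$ letters, and $\val(z_i)\le v+\val(t)<U_i$.
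\end{proof}

\begin{proposition}\label{prop:suff}
Under the conditions \textup{(i)--(iii)}, the language $L$ is context-free. It is regular if and only if $\alpha_n\in\{0,\alpha_{\sigma(n)}\}$ for all $n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:top}(a), we may work with $T$. For $n$ in a fixed class modulo $p$, the differences $n-\sigma^j(n)$ form a fixed ultimately periodic set. So the relation $\succ$ is definable in Presburger arithmetic. The same holds for $\Delta^*$, for $y_n$, and for the last $K'$ letters of the words (I) and (II). For fixed $t$, the conditions of Lemma~\ref{lem:member} are therefore definable. It follows that the words of $T$ of the form (I) form a regular language, and that
\[
 E_t=\{(n-k,k):n\succ k\ge K,\ w_{n,k}0^{k-K}t\in L\}
\]
is semilinear. The language $W_t=\{\mathtt a^j\mathtt b^k:(j,k)\in E_t\}$ is context-free, since a linear set $(j_0,k_0)+\sum_{i\ge1}\N(j_i,k_i)$ is obtained from the rules $Y\to\mathtt a^{j_i}Y\mathtt b^{k_i}$ and $Y\to\mathtt a^{j_0}\mathtt b^{k_0}$. A transducer that guesses $j+k$ modulo $p$ maps $W_t$ onto the corresponding words (II). Hence $T$ is context-free.

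Let $N$ be a multiple of $p$ that is a period of $\alpha$ and $\gamma$. Suppose that $\alpha_n\in\{0,\alpha_{\sigma(n)}\}$ for all $n$. Then $\alpha_h\in\{0,\alpha_k\}$ whenever $h\succ k$. Let $k$ be large. If $\alpha_h=\alpha_k$, the inequality in \eqref{eq:II} is unchanged when $N$ is added to both $h$ and $k$. If $\alpha_h=0<\alpha_k$, it fails both before and after this addition. So for $k$ beyond a threshold independent of $j$, we have $(j,k)\in E_t$ if and only if $(j,k+N)\in E_t$. Thus $E_t$ is a finite union of products of ultimately periodic sets. Then $W_t$ is regular, and so is $T$.

Suppose now that $0<\alpha_\nu<\alpha_{\sigma(\nu)}$ for some $\nu$. By \eqref{eq:y}, the number of words in $T\cap A^n$ tends to infinity along $n\equiv\nu\pmod N$. Hence $T$ contains words (II) with $n\equiv\nu$ and $k$ arbitrarily large. If $L$ were regular, we could pump the factor $0^{k-K}$ of such a word. There would be a positive multiple $N'$ of $N$ such that $(n-k,k+iN')\in E_t$ for all $i\ge0$. By \eqref{eq:II}, this gives $\Delta^*_{k+iN'}<\Delta^*_{n+iN'}$ for all $i$, so $\alpha_k\le\alpha_\nu$. But (iii) gives $\alpha_k\ge\alpha_{\sigma(\nu)}>\alpha_\nu$.
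\end{proof}

\section{Third step: The conditions are necessary}\label{sec:nec}

We return to an arbitrary system $U$. We say that a periodic family $(\ba_n)$ of period $N$ consists of \emph{limit words} if $m_{n+iN}$ converges to $\ba_n$ as $i\to\infty$, for every $n$.

\begin{lemma}\label{lem:limit}
If $L$ is context-free, then $U$ has limit words.
\end{lemma}

\begin{proof}
Berstel and Boasson \cite{BB} proved that the lexicographically least words of each length of a context-free language form a context-free language. Reversing the order on $A$, we see that $\{m_n:n\ge0\}$ is context-free. By a theorem of Ilie \cite{Ili}, a context-free language with boundedly many words of each length is a finite union of sets $\{uv^iwx^iy:i\ge0\}$. Let $N$ be a common multiple of the non-zero lengths $|vx|$. For all large $n$ in a class modulo $N$, the words $m_n$ lie in one of these sets. They converge to $uv^\omega$, or to $uwx^\omega$ if $v$ is empty.
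\end{proof}

\begin{lemma}\label{lem:c}
Let $L$ be fully semilinear, let $(\ba_n)$ be a periodic family, and let $c(n)$ be the length of the longest common prefix of $m_n$ and $\ba_n$. Then $c$ is quasi-affine and the set $\{n:m_n>\ba_n[n]\}$ is ultimately periodic.
\end{lemma}

\begin{proof}
Let $I_n$ be the set of $j$ such that some word of $L\cap A^n$ begins with $\ba_n[j]$. Let $J_n$ be the set of $j$ such that some word of $L\cap A^n$ begins with an $n$-ascent of length $j+1$. The relations $j\in I_n$ and $j\in J_n$ are semilinear. We have $m_n>\ba_n[n]$ if and only if $J_n\ne\emptyset$, and
\begin{equation}\label{eq:c}
 c(n)=\min J_n\quad\text{if } J_n\ne\emptyset,\qquad c(n)=\max I_n\quad\text{otherwise.}
\end{equation}
Both objects in the statement are thus definable in Presburger arithmetic.
\end{proof}

For the next three results, we assume that $L$ is fully semilinear and that $U$ has limit words $\ba_n$. Replace $N$ by a suitable multiple. On each class modulo $N$ and for large $n$, we then have $c(n)=\lambda n+\mu$, and the inequality $m_n>\ba_n[n]$ holds always or never. Since $c(n)\to\infty$, we have $0<\lambda\le1$. We call the class \emph{tame} if $\lambda=1$. If $\lambda<1$, we call it \emph{rising} or \emph{falling} according to whether $m_n>\ba_n[n]$ or $m_n<\ba_n[n]$ for large $n$.

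\begin{lemma}\label{lem:fall}
No class is falling.
\end{lemma}

\begin{proof}
Suppose that the class $\nu$ is falling and put $\ba=\ba_\nu$. For large $n\equiv\nu$, the letter that follows $\ba[c(n)]$ in $\ba$ is non-zero. So $\ba$ does not end in $0^\omega$, and there is a positive multiple $Z$ of $N$ such that $0^Z$ is not a factor of $\ba$. A \emph{block} is a word $\ba[j-Z]\,0^Z$ where $j\ge Z$ is a multiple of $N$.

Fix a large $n_0\equiv\nu$. Let $t\in L$ with $|t|\equiv\nu$ and $|t|\ge n_0$, let $f$ be the block of length $j$, and put $n=j+|t|$. If $j\le c(n)$, then $m_n=\ba[j-Z]\,s$ with $s>0^Zt$, so $ft\in L$ by Lemma~\ref{lem:basic}(c). Conversely, if $ft\in L$, then $j-Z\le c(n)$ by \eqref{eq:c}. Now $c(n)=\lambda(j+|t|)+\mu$ with $0<\lambda<1$. Hence only finitely many blocks $f$ satisfy $ft\in L$ and, $n_0$ being large, one of them has length at least $\lambda|t|/2$.

Consider the pairs $(e,n)$ such that $L\cap A^n$ contains a word $f_1\cdots f_e0^{n_0}$ in which the $f_i$ are blocks. They form a semilinear set. Since $L$ is suffix-closed, each $e$ occurs with finitely many $n$. So no period of this set has the form $(0,b)$ with $b>0$, and $n=O(e+1)$ on the set. But each $e$ occurs with some $n\ge(1+\lambda/2)^e$, a contradiction.
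\end{proof}

Rising classes do occur, as in Example~\ref{ex:cf}, but an ascent can only be followed by a word of bounded value.

\begin{lemma}\label{lem:rise}
For all large $K$, the limit words and $K$ form a tight frame.
\end{lemma}

\begin{proof}
Passing to the limit in Lemma~\ref{lem:basic}(b) gives $S^j\ba_n\le\ba_{n-j}$. Let $K$ be large and $n\ge K$. In a tame class, $c(n)\ge n-K$. In a rising class, $m_n>\ba_n[n]$. In both cases $R_n\le m_n$, so we have a frame by Lemma~\ref{lem:fall} and Remark~\ref{rem:frame}. By \eqref{eq:c}, an $n$-ascent that begins a word of $L\cap A^n$ is longer than $c(n)$. In a tame class, there is thus nothing to check for tightness.

Let $\nu$ be a rising class. Call an occurrence of a $\nu$-ascent $f$ in a word $z\in L$ \emph{aligned} if it begins a suffix of $z$ whose length $n$ is congruent to $\nu$. Then $|f|>c(n)$, so $|f|\ge\lambda'n$ for a constant $\lambda'\in(0,1)$. If $z$ has $e\ge1$ disjoint aligned occurrences, it follows that $(1-\lambda')^{e-1}|z|\ge1$. The set of all such pairs $(e,|z|)$ is semilinear, and by this inequality none of its periods has a positive first coordinate. Hence $e$ is bounded.

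Choose $t\in L$ with the largest possible number of disjoint aligned occurrences. Let $fs\in L$, where $f$ is a $\nu$-ascent and $|fs|\equiv\nu$. If $\val(s)\ge U_{|t|}$, then $|s|>|t|$ and $0^{|s|-|t|}t<s$. By Lemma~\ref{lem:basic}(c), the word $f0^{|s|-|t|}t$ is in $L$, and it has more disjoint aligned occurrences than $t$. Therefore $\val(s)<U_{|t|}$, which gives tightness for $K\ge|t|$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $L$ is fully semilinear and $U$ has limit words, then $U$ is linear and the conditions \textup{(i)--(iii)} hold.
\end{proposition}

\begin{proof}
Fix $K$ as in Lemma~\ref{lem:rise}, and let $R_n=\ba_n[n-K]\,0^K$. By Proposition~\ref{prop:top}(b), we have $U_n-\val(R_n)=O(n)$ and $\sum U_nX^n$ is $\N$-rational. So $U$ is linear, and it has an associated alternate base by Lemma~\ref{lem:base}. We may assume that $p$ divides $N$.

We claim that $\bd_n^*\le\ba_n\le\bd_n$. Let $k\to\infty$ with $k\equiv n\pmod N$. If $\ba_n>\bd_n$, with first difference at the $j$-th letter, then \eqref{eq:limit} with $r_j<1$ gives $\liminf\val(m_k)/U_k>1$, which is absurd. If $\ba_n<\bd_n^*$, with first difference at the $j$-th letter, then $\bd_n^*[j]\,0^{k-j}>m_k$ for large $k$. This word has value at least $U_k$, which contradicts \eqref{eq:limit} with $r_j>0$. This proves the claim. When $\sigma(n)$ is undefined, it gives $\bd_n=\ba_n$. Hence the base is Parry.

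We now prove \eqref{eq:B}. By the claim, $\bd_n^*[n-K]\,0^K\le R_n\le m_n$. So $(\bd_n^*)$ and $K$ form a frame by Remark~\ref{rem:frame}, and \eqref{eq:y} shows that $\Delta^*$ is bounded below. To bound $\Delta_n$ from above, let $n$ be large in a fixed class $\nu$.
\begin{itemize}
\item If $\ba_\nu<\bd_\nu$, then $\bd_n[n]>m_n$, so $\Delta_n\le0$.
\item If $\ba_\nu=\bd_\nu$ and the class is tame, then $m_n$ and $\bd_n[n]$ differ at most in their last $K$ letters, so $\Delta_n$ is bounded.
\item Suppose that $\ba_\nu=\bd_\nu$ and the class is rising. Lemma~\ref{lem:tail}, applied to $m_n$ with $k=(1-\lambda)n-\mu-1$, gives
\[
 \eta U_k<\Delta_n\le U_n-\val(R_n)=O(n).
\]
Since $k$ runs through an arithmetic progression and $U$ is increasing, we get $U_i=O(i)$. On the other hand, $\bd_n$ starts with a non-zero digit, so $U_n-U_{n-1}\ge\Delta_n$, which tends to infinity along the class. This gives $U_i/i\to\infty$. So this case does not occur.
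\end{itemize}

Thus \eqref{eq:B} holds. By Lemma~\ref{lem:shape}, the family $(\bd_n^*)$ gives a tight frame, after increasing $K$. By Proposition~\ref{prop:top}(b) and \eqref{eq:y}, the sequence $\Delta^*$ is quasi-affine. This is (ii), and (iii) follows from \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:suff}, Lemma~\ref{lem:limit} and Proposition~\ref{prop:nec}.
\end{proof}

\section{Decision procedure}\label{sec:dec}

The input is now a linear positional numeration system, given by a recurrence and initial values. We want to tell whether $L_U$ is regular, context-free but not regular, or not context-free.

\begin{enumerate}[label=(\arabic*)]
\item Test the hypothesis of Lemma~\ref{lem:base}. If it fails, then $L_U$ is not context-free, by the proof of Proposition~\ref{prop:nec}. Otherwise, compute the base.

\item Test whether the base is Parry. This holds if $\delta=1$, so let $\delta>1$. Choose positive algebraic integers $V_0,\ldots,V_p\in\Q(\delta)$ with $V_i=\beta_iV_{i-1}$. For each $n\in\{1,\ldots,p\}$, compute the digits $a_j$ and the remainders $r_j$ of $\bd_n$, and put $x_k=V_0r_{n+kp}$. Then $x_0=V_n-\sum_{j=1}^na_jV_{n-j}$ and
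\[
 x_{k+1}=\delta x_k-b_k,\qquad\text{where }b_k=\sum_{i=1}^pa_{n+kp+i}V_{p-i}.
\]
The $x_k$ are algebraic integers, and $\bd_n$ is ultimately periodic if and only if a value $x_k$ is repeated. Let $C$ bound the moduli of the conjugates of the finitely many possible $b_k$. Stop when a value is repeated, or when some embedding $\tau\colon\Q(\delta)\to\mathbb C$ satisfies $|\tau\delta|>1$ and $|\tau x_k|>C/(|\tau\delta|-1)$. In the second case $|\tau x_k|$ increases forever, so the base is not Parry and $L_U$ is not context-free.

\item If the base is Parry, let $Q$ be a common preperiod of the $\bd_n^*$, and let $P$ be a common period divisible by $p$. For $n\ge P+Q$, the difference $\Delta_n^*-\Delta^*_{n-P}$ is a linear combination of $U_n,\ldots,U_{n-P-Q}$ with $p$-periodic integer coefficients. So $\sum\Delta_n^*X^n$ is a computable rational function. Condition (ii) holds if and only if its poles are roots of unity and are at most double. If so, compute the slopes and apply Theorem~\ref{thm:main}.
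\end{enumerate}

The stopping test in step (2) is known. It appears in \cite{Aki} for real bases and in \cite[Section 15]{CK} for an alternate base, following an idea of Schmidt \cite{Sch}. As noted in \cite{HH}, it is not known to detect all non-Parry numbers. The difficulty comes from conjugates on the unit circle, along which $x_k$ might drift away slowly. Let $\kappa$ be the number of these conjugates of $\delta$, and let $\mathrm M(\delta)=\prod_\tau\max(1,|\tau\delta|)$ be the Mahler measure.

\begin{theorem}\label{thm:dec}
The procedure halts on every input, except possibly when $U$ has an associated alternate base that is not Parry and satisfies $\mathrm M(\delta)\le\delta^\kappa$.
\end{theorem}

\begin{proof}
Suppose that step (2) runs forever for some $n$. Then the $x_k$ are distinct and the base is not Parry. The sequence $\tau x_k$ is bounded when $|\tau\delta|\ne1$, and it is $O(k+1)$ when $|\tau\delta|=1$.

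We count digit blocks as R\'enyi does \cite{Ren}. Let $s_j$ be the number of words of length $j$ produced by the greedy algorithm from index $0$ on inputs in $[0,1)$. If $|u|=j$ and both $ua$ and $ub$ are produced, with $a<b$, then the inputs producing $ua$ form an interval of length $1/(\beta_0\cdots\beta_{-j})$. These intervals are disjoint. Hence $s_{j+1}-s_j\le\beta_0\cdots\beta_{-j}$, and $s_{lp}=O(\delta^l)$.

For each $l$, there are thus $k<k'=O(\delta^l)$ such that $b_{k+i}=b_{k'+i}$ for $0\le i<l$. The non-zero algebraic integer $y=x_k-x_{k'}$ satisfies $\delta^ly=x_{k+l}-x_{k'+l}$. So $|\tau y|$ is $O(|\tau\delta|^{-l})$ if $|\tau\delta|>1$, it is $O(\delta^l)$ if $|\tau\delta|=1$, and it is $O(1)$ if $|\tau\delta|<1$. Taking the norm, we get
\[
 1\le\prod_\tau|\tau y|=O\big((\delta^\kappa/\mathrm M(\delta))^l\big).
\]
Letting $l\to\infty$ gives $\mathrm M(\delta)\le\delta^\kappa$.
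\end{proof}

The theorem covers the case $\kappa=0$, and also bases with $\kappa>0$. For instance, if $\delta+1/\delta$ is the largest root of $X(X-5)(X-6)(X-7)-1$, then $\kappa=2$ and $\mathrm M(\delta)>16\delta>\delta^2$.

\begin{corollary}
Regularity and context-freeness of $L_U$ are decidable for systems given by a recurrence of order at most $5$.
\end{corollary}

\begin{proof}
We only need to consider $\delta=\rho^p>1$ with $\kappa>0$. The minimal polynomial of $\delta$ is then reciprocal, of even degree at least $4$. Since $U$ is positive, $\rho$ is an eigenvalue by Pringsheim's theorem, so it has degree at most $5$. Hence $\rho$ and $\delta$ have degree $4$, and $\rho$ is a Salem number. A fifth eigenvalue would be rational, so $\rho$ is the only eigenvalue of maximal modulus and $p=1$. Salem numbers of degree $4$ are Parry numbers \cite{Boy4}, so the procedure halts.
\end{proof}

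\begin{remark}
Let $\beta$ be a Salem number of degree $6$. Put $U_0=1$ and $U_i=\lfloor H(\beta^i-\beta^{-i})\rfloor$ for $1\le i\le5$, and extend $U$ using the minimal polynomial of $\beta$. Then $U_n=H(\beta^n-\beta^{-n})+O(\beta^n)$ uniformly in $H$. For a computable large $H$, this is a positional numeration system with dominant root $\beta$. If $\beta$ is a Parry number, the combination in step (3) comes from a polynomial that vanishes at $\beta$, so $\Delta^*$ is ultimately periodic. Thus $L_U$ is regular if and only if $\beta$ is a Parry number. We know of no way to decide this property; see \cite{Boy6}.
\end{remark}

\section{Why the criterion stops at context-free languages}\label{sec:mcf}

In a multiple context-free grammar, nonterminals derive tuples of words, and a rule builds a tuple by concatenating letters and components of other tuples, using each component at most once. The resulting languages are fully semilinear, and their class is closed under rational transductions, union, product and star \cite{SMFK}.

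\begin{theorem}\label{thm:mcf}\
\begin{enumerate}[label=(\alph*)]
\item If $U$ has an associated Parry alternate base and $L_U$ is fully semilinear, in particular if it is multiple context-free, then $L_U$ is context-free.
\item There is a positional numeration system that is not linear and whose language is multiple context-free.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), by Propositions~\ref{prop:nec} and~\ref{prop:suff}, it suffices to find limit words. By \cite[Proposition 18]{CK}, for every $j$ and all large $n$, the word $m_n[j]$ is a prefix of $\bd_n^*$ or of some $w_{n,k}0^\omega$ with $n\succ k$. Apply Lemma~\ref{lem:c} to the family $(\bd_n^*)$. On each class modulo a suitable multiple of $p$, either $c(n)\to\infty$ or $c(n)$ is ultimately a constant $c$. In the first case $m_n$ converges to $\bd_n^*$. In the second it converges to $w_{n,n-c-1}0^\omega$, which depends only on the class.

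For (b), we define words over $\Sigma=\{0,1,2\}$, called \emph{lists}, each with a \emph{size} and a \emph{label}. The empty word is a list of size $0$ and label $0$. If $x$ is a list of size $s$ and label $e$, and $x'$ is a list of size $s'$, then
\[
 x\;0^e1\;x'\;0^e2
\]
is a list of size $s+1$ and label $s'+1$. The lists form a multiple context-free language. Indeed, the tuples $(x,0^e,0^e,0^s,0^s)$ are generated from the tuple of empty words by the rule that sends $(x,e_1,e_2,s_1,s_2)$ and $(x',e_1',e_2',s_1',s_2')$ to
\[
 (x\,e_1\,1\,x'\,e_2\,2,\ \ 0s_1',\ \ 0s_2',\ \ 0s_1,\ \ 0s_2).
\]
Put $x_0=\varepsilon$ and $x_{i+1}=x_i0^i1x_i0^i2$. Then $x_i$ is a list whose size and label are both $i$. The limit $\bx$ of these words has unbounded runs of zeros and does not end in $0^\omega$, so it is not ultimately periodic.

We claim that every prefix $u$ of a list satisfies $u\le\bx[|u|]$. Read the factors $0^e1$ and $0^e2$ as opening and closing brackets. The brackets read so far determine the label $e$ of the current innermost list and the last unmatched bracket $0^E1$, if there is one. The next bracket can only be $0^e1$ or $0^E2$. The former is greater if $e<E$, and the latter is greater if $e=E$. In $\bx$, matching brackets $0^E1$ and $0^E2$ always enclose $x_E$, whose initial lists $x_0,\ldots,x_E$ have labels $0,\ldots,E$. So $\bx$ always continues with the greater bracket, which proves the claim.

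Let $Z_<$ (resp.\ $Z_\le$) be the set of $z\in\Sigma^*$ with $z<\bx[|z|]$ (resp.\ $z\le\bx[|z|]$). By the claim, it consists of the words that are less than (resp.\ at most) a prefix of the same length of some list. So both languages are rational transductions of the language of lists. Write $3\bx=a_1a_2\cdots$, and let $U$ be the system with $m_n=a_1\cdots a_n$. By Lemma~\ref{lem:basic}(b),
\[
 L_U=\Sigma^*\ \cup\ \Sigma^*(3Z_<)^*\,3Z_\le,
\]
which is multiple context-free. Finally, $U_n=1+\val(m_n)$ gives
\[
 \Big(\sum_{n\ge0}U_nX^n\Big)\Big(1-\sum_{j\ge1}a_jX^j\Big)=\frac1{1-X}.
\]
The second factor has bounded integer coefficients that are not ultimately periodic, so it is not rational. Hence $U$ is not linear.
\end{proof}

\end{document}
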